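\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\BB}{\mathbb B}
\newcommand{\NN}{\mathcal N}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\wcov}{\mathit{wcov}(\NN)}
\newcommand{\wunif}{\mathit{wunif}(\NN)}
\newcommand{\cov}{\mathit{cov}(\NN)}
\newcommand{\unif}{\mathit{unif}(\NN)}
\newcommand{\head}[1]{\bigskip\noindent{\sf #1}\ }
\newcommand{\pf}{\smallskip{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$}

\title{Perfect sets of random reals without unbounded reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct a ccc $\omega^\omega$-bounding forcing which adds a perfect set of mutually random reals. This answers questions of Brendle and Judah and of Brendle. The forcing is a Maharam algebra, and we show how to iterate it to any length within the class of Maharam algebras. It follows that $\wcov$ and $\wunif$ can be given any regular uncountable value without changing $\bb$ or $\dd$. In particular, both $\wcov>\dd$ and $\wunif<\bb$ are consistent.
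\end{abstract}

\section*{Introduction}

We study how fast-growing a function one must add in order to add a perfect set of random reals. Let $M\subseteq M'$ be models of $ZFC$, and let $P\subseteq 2^\omega$ be a perfect set coded in $M'$. We call $P$ a {\it perfect set of random reals over $M$} if it misses every Borel null set coded in $M$. We call it a {\it perfect set of mutually random reals over $M$} if, for every $d\geq1$, no $d$-tuple of distinct points of $P$ belongs to a Borel null subset of $(2^\omega)^d$ coded in $M$. The second notion is the generic form of Mycielski's theorem for measure [My].

A function $g\in\omega^\omega$ is {\it dominating} over $M$ if it eventually exceeds every function in $M$. It is {\it unbounded} over $M$ if no function in $M$ eventually exceeds it. A forcing is {\it $\omega^\omega$-bounding} if it adds no unbounded real.

\head{The main results and the organization of the paper.}
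Cicho\'n showed that random forcing adds no perfect set of random reals [BJ, Theorem 2.1]. Bartoszy\'nski and Judah showed that a dominating real followed by a random real does produce one [BJ, Theorem 2.7], and Brendle obtained mutual randomness from the same hypothesis [Br, Theorem A]. The main theorem of Brendle and Judah [BrJ, Theorem 1] is that a perfect set of random reals can be added without a {\it dominating} real. They asked whether an {\it unbounded} real is necessary [BrJ, Question 3]. For mutually random reals, Brendle asked both whether a dominating real and whether an unbounded real is necessary [Br, Questions 2.7 and 2.9]. To our knowledge these questions have remained open. In \S1 we answer all of them in the negative.

\medskip
{\sc Theorem 1.} {\it There is a ccc $\omega^\omega$-bounding forcing, in fact a Maharam algebra, which adds a perfect set of mutually random reals.}
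\medskip

Two cardinals are attached to this problem in [BrJ, 1.9]. The first, $\wcov$, is the least size of a family of null sets whose union meets every perfect set. The second, $\wunif$, is the least size of a family of perfect sets such that every null set misses one of them. They are related to the covering number $\cov$ and to the least size $\unif$ of a non-null set by
\[\wcov\leq\cov,\qquad \unif\leq\wunif .\]
By [BrJ, Theorem 1$'$], each of $\wcov>\bb$ and $\wunif<\dd$ is consistent. The consistency of the stronger inequalities $\wcov>\dd$ and $\wunif<\bb$ is [BrJ, Question 3$'$]; see also [BrJS, \S3]. We obtain both, with gaps as large as desired.

\medskip
{\sc Theorem 2.} {\it For every regular uncountable $\kappa$ there is a Maharam algebra which forces
\[\wcov=\cov=\unif=\wunif=\kappa\]
and leaves $\bb$ and $\dd$ unchanged. In particular, it is consistent that $\dd=\omega_1$ and $\wcov=\kappa$, and it is consistent that $\wunif=\omega_1$ and $\bb=\kappa$.}
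\medskip

The usual iterations do not give this. Finite supports add Cohen reals, and countable supports do not make the continuum larger than $\omega_2$. We use instead the following general theorem, which is proved together with Theorem 2 in \S2. Here $A_y$ denotes the section of $A$ at $y$.

\medskip
{\sc Theorem 3.} {\it Let $Y$ be a compact metrizable zero-dimensional space, let $\varphi$ be an exhaustive submeasure on its clopen sets with $\varphi(Y)\geq1$, and let $\theta$ be an ordinal. There is an exhaustive submeasure $\nu$ on the clopen subsets of $Y^\theta$ such that $\nu(Y^\theta)=1$ and
\[\nu(A)\leq\sup_{y\in Y^\alpha}\varphi(A_y)\]
whenever $\alpha<\theta$ and $A\subseteq Y^\alpha\times Y$ is clopen.}
\medskip

Some remarks and the remaining questions are collected in \S3.

\head{Earlier constructions.}
No measure algebra can serve in Theorem 1 (see 3.1). So the theorem requires a Maharam algebra which is not a measure algebra, and the first such algebra was found by Talagrand [Ta]. We do not use his theorem, but we use three ideas from its proof. Making {\it thin} sets small in order to obtain exhaustivity is due to Roberts [Ro]. Requiring the holes of a thin set to be large, and the truncation and limit argument in 1.6, are due to Farah [Fa]. Shortening a thin set at a small increase in weight comes from [Fa] and [Ta].

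We depart from these papers in three ways. Holes are defined by recursion on the length of an interval, which makes the basic estimate 1.4 short. In \S1, holes only have to be large with high probability over an auxiliary random real. In \S2, covers are replaced by strategies in a game. The two-step case of iterating Maharam algebras is due to Farah and Veli\v ckovi\'c [FV]. The duplication of points in 1.8 resembles the ordering of the forcing in [Br, 2.6], which however adds a Cohen real.

\head{Notation.}
We write $\mu$ for the usual measure on any countable power of $2$. Sets which depend only on some coordinates of a product are identified with subsets of the corresponding subproduct.

A {\it submeasure} is a monotone subadditive function $\nu\geq0$ on a Boolean algebra with $\nu(0)=0$. It is {\it exhaustive} if $\nu(E_i)\to0$ for every disjoint sequence $(E_i)$. A {\it Maharam algebra} is a complete Boolean algebra with a strictly positive submeasure which is {\it continuous}, i.e.\ $\nu(a_n)\to0$ whenever $a_n\downarrow0$. We use the following standard facts ([Fr, Chapter 39], [BaJe], [Ta, \S7]). Maharam algebras are ccc and $\omega^\omega$-bounding. If $\nu$ is a nonzero exhaustive submeasure on the clopen sets of a compact zero-dimensional space, then the completion $\BB(\nu)$ of the clopen algebra in the pseudometric $\nu(A\mathbin\triangle B)$ is a Maharam algebra, with the natural extension of $\nu$ as its submeasure. A generic filter on $\BB(\nu)$ determines a generic point of the space.

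Let $Y$ and $\varphi$ be as in Theorem 3, except that we only ask $\varphi(Y)>0$. Since $\varphi$ is coded by a real, it makes sense in every model $M\supseteq V$. For open $W$ let $\varphi(W)$ be the supremum of $\varphi$ over the clopen subsets of $W$. By compactness this is countably subadditive. A point of $Y$ is {\it $\varphi$-random over $M$} if it avoids $\bigcap_mW_m$ for every sequence $(W_m)\in M$ of open sets with $\varphi(W_m)\to0$. By continuity, the generic point for $\BB(\varphi)$ is $\varphi$-random over $V$.

\section*{\S1\quad Not adding unbounded reals}

\head{1.1} We first prove a general existence theorem for submeasures. Let $\Omega$ be a countable power of $2$, and let $X_n$ $(n\in\omega)$ be nonempty finite sets. Put
\[X=\prod_nX_n,\qquad X_{<n}=\prod_{k<n}X_k,\qquad h_n=|X_{<n}|,\qquad Y=\Omega\times X,\]
and define
\[\eps_0=\frac18,\qquad \eps_n=\Bigl(\frac{\eps_{n-1}}{6h_n}\Bigr)^3\quad(n\geq1).\]
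Thus $\eps_n$ depends only on $X_0,\dots,X_{n-1}$, and $\sum_{n\geq a}\eps_n\leq2\eps_a$. For each $n$ let $\mathcal A_n$ be a family of Borel subsets of $\Omega\times X_{<n+1}$. We assume:
\begin{itemize}
\item[$(*)$] Given at most $3\cdot2^n$ members of $\mathcal A_n$, the following holds for all $r\in\Omega$ outside a set of measure $\leq\eps_n$: every $y\in X_{<n}$ has an extension $x\in X_{<n+1}$ such that $(r,x)$ lies in none of the given sets.
\end{itemize}

\head{1.2} {\sc Theorem.} {\it Under $(*)$ there is a submeasure $\varphi$ on the Borel subsets of $Y$ such that
\begin{itemize}
\item[(a)] $\varphi(Y)\geq\frac12$;
\item[(b)] $\varphi(A)\leq2^{-n}$ for $A\in\mathcal A_n$, and $\varphi(Z\times X)\leq\mu(Z)$ for Borel $Z\subseteq\Omega$;
\item[(c)] $\varphi$ is exhaustive on the clopen sets.
\end{itemize}}
The proof occupies 1.3--1.7.

\head{1.3} {\it Tests and holes.} Let $L_0=7$ and $L_k=7\cdot2^k\cdot L_{k-1}$. A {\it test} is a subset of $Y$, given together with the data defining it. It has a {\it weight} and a {\it span}, which is a finite interval of $\omega$. There are two kinds.
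\begin{itemize}
\item A {\it basic test} is a member of some $\mathcal A_n$. Its weight is $2^{-n}$ and its span is $[n,n+1)$.
\item A {\it thin test of rank $k$} is a set $Y\setminus\bigcup_{l<L_k}H_l$, where $1\leq a_0<\dots<a_{L_k}$ and $H_l$ is a hole on $[a_l,a_{l+1})$. Its weight is $2^{2-k}$ and its span is $[a_0,a_{L_k})$. The intervals $[a_l,a_{l+1})$ are its {\it chances}.
\end{itemize}
A test is {\it in} an interval if its span is contained in that interval. A {\it family} is a finite list of tests, and its weight is the sum of their weights.
\begin{itemize}
\item For $1\leq a<b$, a {\it hole on $[a,b)$} is a Borel set $H\subseteq\Omega\times X_{<b}$ with the following property. For every family $F$ in $[a,b)$ of weight $\leq1$ and all $r$ outside a set of measure $\leq\eps_{a-1}$ (depending on $F$), every $y\in X_{<a}$ has an extension $x\in X_{<b}$ with $(r,x)\in H\setminus\bigcup F$.
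\end{itemize}
This is a recursion on $b-a$, because each chance of a thin test in $[a,b)$ is shorter than $[a,b)$. A test in $[a,b)$ depends only on $r$ and $x\re b$.

The chances of a thin test $t$ of rank $k\geq1$ fall into $7\cdot2^k$ consecutive groups of $L_{k-1}$ chances. With its holes, each group is a thin test of rank $k-1$, called a {\it block} of $t$. A block contains $t$ as a set and has twice the weight of $t$.

\head{1.4} {\sc Lemma.} {\it Let $F$ be a family in $[a,\infty)$ of weight $\leq3$. For all $r$ outside a set of measure $\leq4\eps_a$, every $y\in X_{<a}$ has an extension $x\in X$ with $(r,x)\notin\bigcup F$.}

\pf List the thin tests of $F$ as $t_1,\dots,t_q$, in order of nondecreasing rank. If $t_i$ has rank $k$, then $i\cdot2^{2-k}\leq3$. So $k\geq1$ and $i<2^k$.

We choose by recursion a block $s_i$ of $t_i$. The second through seventh chances of $s_i$ will be called the six {\it candidates} of $i$. They have seven endpoints in all, and they begin after $a$. We require that no endpoint of a candidate of any $i'<i$ be interior to the span of $s_i$. This is possible, since there are fewer than $7\cdot2^k$ such points and each excludes at most one block. Consequently:
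\begin{equation}
\text{if $i<j$, the span of $s_j$ is contained in or disjoint from each candidate of $i$.}\tag{4.1}
\end{equation}

The blocks $s_1,\dots,s_q$ and the basic tests of $F$ have total weight $\leq6$. So each $i$ has a candidate $J_i$ such that the family $F_i$ of those of them which are in $J_i$ has weight $\leq1$. Call $j$ {\it leading} if $s_j$ is not in $J_i$ for any $i<j$. By (4.1), the intervals $J_i$ with $i$ leading are pairwise disjoint. If $j$ is not leading, let $i<j$ be least such that $s_j$ is in $J_i$. Then $i$ is leading, since otherwise $s_i$, and hence $s_j$, would be in some $J_{i'}$ with $i'<i$. So $s_j\in F_i$ for a leading $i$.

None of these choices depends on $r$. For each leading $i$, discard the exceptional set of $r$ given by $F_i$ and the hole of $t_i$ on $J_i$. These $J_i$ have distinct left endpoints $\geq a+1$, so the measure discarded is at most $\sum_{u\geq a+1}\eps_{u-1}\leq2\eps_a$. For each $n\geq a$, the family $F$ has at most $3\cdot2^n$ basic tests from $\mathcal A_n$. Discard the exceptional sets given by $(*)$ as well. This costs at most another $2\eps_a$.

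For any remaining $r$ and any $y$, construct $x$ from left to right. On a leading $J_i$, enter the hole of $t_i$ while avoiding $F_i$. At every other coordinate use $(*)$. Then $(r,x)$ avoids all basic tests of $F$. It avoids $t_i$ for leading $i$, because it lies in one of the holes of $t_i$. It avoids the other $t_j$, because it avoids $s_j\supseteq t_j$. \eop

\head{1.5} {\it The submeasure.} For Borel $B\subseteq Y$ define
\[\varphi(B)=\inf\Bigl\{\text{weight}(F)+\mu(Z):\ B\subseteq\bigcup F\cup(Z\times X)\Bigr\},\]
where $F$ ranges over families and $Z$ over Borel subsets of $\Omega$. This is a submeasure satisfying (b). If $B=Y$ and $F$ has weight $\leq3$, then $\mu(Z)\geq1-4\eps_0=\frac12$ by 1.4. This gives (a). For (c) we use:

\head{1.6} {\sc Main Claim.} {\it Let $(E_i)$ be a disjoint sequence of clopen subsets of $Y$, let $a\geq1$, and let $\eta>0$. There is $b>a$ such that for every sufficiently large $i$ there is a hole $H$ on $[a,b)$ with $\varphi(E_i\cap H)\leq\eta$.}

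\pf Put $D_p=\bigcup_{i\leq p}E_i$, $\lambda=\eps_a^{1/3}$ and $K=\lfloor\lambda^{-2}\rfloor$. Let $\mathcal F$ be the set of families in $[a,\infty)$ of weight $\leq1$. For $y\in X_{<a}$ and $F\in\mathcal F$ let
\[S_y(F,p)=\Bigl\{r:\ \text{for all $x\in X$ extending $y$, if $(r,x)\in D_p$ then $(r,x)\in\bigcup F$}\Bigr\}.\]
These sets are Borel and decrease as $p$ grows.

\smallskip{\it Step 1: dividing $\Omega$.} Fix $y$. Call a Borel set $R$ {\it good} if $\mu(R)\geq\lambda$ and there is $p$ such that $\mu(R\cap S_y(F,p))\leq\lambda^2$ for all $F\in\mathcal F$. A maximal disjoint collection of good sets has at most $1/\lambda$ members. Let $R_y$ be its union. There is a single $p_0$ such that
\begin{equation}
\mu(R_y\cap S_y(F,p_0))\leq\lambda\qquad\text{for all $y\in X_{<a}$ and $F\in\mathcal F$.}\tag{6.1}
\end{equation}
No subset of $\Omega\setminus R_y$ is good. So for any $p$ we can keep removing from $\Omega\setminus R_y$ pieces of measure $>\lambda^2$, each contained in some $S_y(F,p)$, until less than $\lambda$ remains. This takes at most $K$ steps. Allowing empty pieces, we obtain $F^p_{y,k}\in\mathcal F$ and Borel sets $R^p_{y,k}$ $(k<K)$, disjoint for distinct $k$, with
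\begin{equation}
R^p_{y,k}\subseteq S_y(F^p_{y,k},p)\setminus R_y,\qquad
\mu\Bigl(\Omega\setminus\Bigl(R_y\cup\bigcup_{k<K}R^p_{y,k}\Bigr)\Bigr)<\lambda.\tag{6.2}
\end{equation}

\smallskip{\it Step 2: choosing $b$.} Let $G^p_{y,k}$ result from $F^p_{y,k}$ by replacing every thin test by its first block. It has weight $\leq2$. Say that a test with span $[u,v)$ {\it ends at} $v$. Let $m^p(n)$ be the total weight, over all $y$ and $k$, of the members of $G^p_{y,k}$ which end at $n$. Then $\sum_nm^p(n)\leq2h_aK$. Choose an infinite set $I\subseteq\omega$ such that, for every $n$, $m^p(n)$ converges to some $m(n)$ as $p\to\infty$ in $I$. Then $\sum_nm(n)<\infty$. Choose $b>a$ so that $D_{p_0}$ depends only on $r$ and $x\re b$, and $\sum_{n>b}m(n)<\eta/2$.

Now let $i>p_0$. Choose $j\geq b$ so that $E_i$ depends only on $r$ and $x\re j$, and $4\eps_jh_aK\leq\eta/2$. Then choose $p\in I$ with $p\geq i$ and
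\begin{equation}
\sum_{b<n\leq j}m^p(n)<\eta/2.\tag{6.3}
\end{equation}
We drop the superscript $p$. Let $C_{y,k}$ consist of the members of $G_{y,k}$ which end at or before $b$. Put $(r,x)$ into $H$ if, for $y=x\re a$, either
\begin{itemize}
\item $r\in R_y$ and $(r,x)\in D_{p_0}$, or
\item for some $k<K$ we have $r\in R_{y,k}$ and $(r,x)\notin\bigcup C_{y,k}$.
\end{itemize}
This is a Borel subset of $\Omega\times X_{<b}$.

\smallskip{\it Step 3: $H$ is a hole.} Let $F$ be a family in $[a,b)$ of weight $\leq1$, and fix $y$. Consider those $r$ for which $y$ has no extension in $H\setminus\bigcup F$. Within $R_y$ they have measure $\leq\lambda$, by (6.1). Within each $R_{y,k}$ they have measure $\leq4\eps_a$, by 1.4 applied to $C_{y,k}$ together with $F$. The rest of $\Omega$ has measure $<\lambda$, by (6.2). Summing over $y$, the exceptional set has measure at most
\[h_a(2\lambda+4\eps_aK)\leq6h_a\lambda=\eps_{a-1}.\]

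\smallskip{\it Step 4: $E_i\cap H$ is small.} For each $y,k$ form a family $T_{y,k}$ from those $t\in F_{y,k}$ whose counterpart in $G_{y,k}$ ends after $j$. If such a $t$ is basic we take $t$ itself, and if it is thin we take its second block. Then $T_{y,k}$ is a family in $[j,\infty)$ of weight $\leq2$. Let $Z$ be the union of the exceptional sets which 1.4, applied from $j$, assigns to these families. Then $\mu(Z)\leq4\eps_jh_aK\leq\eta/2$.

Let $(r,x)\in E_i\cap H$ with $r\notin Z$, and put $y=x\re a$. Since $E_i\cap D_{p_0}=\emptyset$, there is $k$ with $r\in R_{y,k}$ and $(r,x)\notin\bigcup C_{y,k}$. We claim that $(r,x)$ lies in a member of $G_{y,k}$ which ends in $(b,j]$. Otherwise it avoids all members of $G_{y,k}$ which end at or before $j$. Extend $x\re j$ to $x'\in X$ with $(r,x')\notin\bigcup T_{y,k}$. Then $(r,x')$ avoids every test of $F_{y,k}$. But $(r,x')\in E_i\subseteq D_p$, contradicting $r\in S_y(F_{y,k},p)$.

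So $E_i\cap H$ is covered by $Z\times X$ and the tests counted in (6.3). Hence $\varphi(E_i\cap H)\leq\eta$. \eop

\head{1.7} {\it Proof of 1.2(c) from the Main Claim.} Let $(E_i)$ be a disjoint sequence of clopen sets, and fix $k$ and $\eta>0$. Starting from $a_0=1$, apply 1.6 successively $L_k$ times, with $\eta/L_k$ in place of $\eta$. This gives $a_0<\dots<a_{L_k}$. For every large $i$ there are holes $H_l$ on $[a_l,a_{l+1})$ with $\varphi(E_i\cap H_l)\leq\eta/L_k$. The complement of their union is a thin test of rank $k$. Hence $\varphi(E_i)\leq2^{2-k}+\eta$. Since $k$ and $\eta$ were arbitrary, $\varphi(E_i)\to0$. \eop

\head{1.8} {\it Towards the proof of Theorem 1.} Fix $\pi:\omega\setminus\{0\}\to\omega$ such that $\pi(n)<n$ and every value is taken infinitely often. Let $|X_0|=1$. For $n\geq1$ choose $X_n$ recursively so that
\[|X_n|\geq h_nq_n/\eps_n,\qquad\text{where }q_n=2^{\,n+3\cdot2^nn^n}.\]
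Let $\Omega=\prod_n(2^\omega)^{X_n}$. Thus $r\in\Omega$ provides a pool of independent random reals $r(n,e)$, $e\in X_n$, for each $n$, and $x\in X$ selects one real from each pool:
\[w_n=w_n(r,x)=r(n,x(n)).\]
The tests will ask that $w_n$ behave like a copy of $w_{\pi(n)}$.

Let $1\leq d\leq n$. Call a $d$-tuple $(n_1,\dots,n_d)$ of numbers $\leq n$ {\it relevant at $n$} if $n$ occurs in it exactly once and $\pi(n)$ does not occur. There are at most $dn^{d-1}\leq n^n$ such tuples. For clopen $U\subseteq(2^\omega)^d$, let $A_n(U)$ be the clopen set of all $(r,x)$ for which at least one of the following holds:
\begin{itemize}
\item $w_n\re n\neq w_{\pi(n)}\re n$;
\item for some relevant tuple, the truth value of $(w_{n_1},\dots,w_{n_d})\in U$ changes when $w_n$ is replaced by $w_{\pi(n)}$.
\end{itemize}
Let $\mathcal A_n$ consist of all these sets, and let $\mathcal A_0=\emptyset$.

We verify $(*)$. Fix at most $3\cdot2^n$ sets $A_n(U)$, and fix $y\in X_{<n}$. Condition on the reals $w_k=r(k,y(k))$ for $k<n$, $k\neq\pi(n)$. Colour each $z\in2^\omega$ by recording $z\re n$ and, for each given $U$ and each relevant tuple, the truth value obtained by putting $z$ in the place of $w_n$. There are at most $q_n$ colours, and we write $p_c$ for the measure of colour $c$. If $r(n,e)$ has the colour of $w_{\pi(n)}$, then extending $y$ by $e$ avoids all the given sets. The reals $w_{\pi(n)}$ and $r(n,e)$, $e\in X_n$, are independent of each other and of the colouring. So the probability that no $e$ works is at most
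\[\sum_cp_c(1-p_c)^{|X_n|}\leq\frac{q_n}{|X_n|}\leq\frac{\eps_n}{h_n}.\]
Summing over $y$ gives $(*)$.

From now on, $\varphi$ is the restriction to the clopen sets of the submeasure given by 1.2 for these data.

\head{1.9} {\sc Lemma.} {\it Let $M\supseteq V$ be a model of $ZFC$, and let $(r,x)$ be $\varphi$-random over $M$. Then the closure $P$ of $\{w_n(r,x):n\in\omega\}$ is a perfect set of mutually random reals over $M$.}

\smallskip{\it Remark.} Applying the lemma to $M=V$ and the generic point for $\BB(\varphi)$ proves Theorem 1.

\pf For $m\geq1$ let $\pi_m(n)$ be the first term of $n,\pi(n),\pi(\pi(n)),\dots$ which is below $m$. Call $(n_1,\dots,n_d)$ {\it $m$-separated} if the numbers $\pi_m(n_i)$ are distinct. For $m\geq d$ and open $U\subseteq(2^\omega)^d$, let $W_m(U)$ be the open set of those points of $Y$ at which $(w_{n_1},\dots,w_{n_d})\in U$ for some $m$-separated tuple. We first show that
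\begin{equation}
\varphi(W_m(U))\leq2^{1-m}+h_mm^d\mu(U).\tag{9.1}
\end{equation}

Suppose first that $U$ is clopen. Let $Z$ be the set of $r'\in\Omega$ such that $(r'(k_i,y(k_i)))_{1\leq i\leq d}\in U$ for some $y\in X_{<m}$ and some distinct $k_1,\dots,k_d<m$. It is clopen, and $\mu(Z)\leq h_mm^d\mu(U)$. We claim that
\[W_m(U)\subseteq(Z\times X)\cup\bigcup_{n\geq m}A_n(U).\]
Given a point of $W_m(U)$, take a witnessing tuple whose largest entry $n$ is as small as possible. If $n<m$, the point is in $Z\times X$. If $n\geq m$, then $\pi_m(n)=\pi_m(\pi(n))$. So the tuple is relevant at $n$, and it stays $m$-separated when $n$ is replaced by $\pi(n)$. By minimality the new tuple is not a witness, so the point is in $A_n(U)$. This proves the claim, and (9.1) follows from 1.2(b) and compactness.

For clopen $U$, (9.1) is absolute between $V$ and $M$. For open $U$, every clopen subset of $W_m(U)$ is contained in $W_m(U')$ for some clopen $U'\subseteq U$. So (9.1) holds in $M$ for all open $U$.

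Since $\varphi(\bigcup_{n\geq m}A_n(\emptyset))\leq2^{1-m}$, there is $m_0\geq1$ such that, at our point $(r,x)$, we have $w_n\re n=w_{\pi(n)}\re n$ for all $n\geq m_0$. Hence
\begin{equation}
w_n\re m=w_{\pi_m(n)}\re m\qquad\text{for all $n$ and all $m\geq m_0$.}\tag{9.2}
\end{equation}
Also, $w_k$ is the limit of the $w_n$ with $\pi(n)=k$. By 1.2(b), $r$ avoids every closed null set coded in $V$, so the $w_n$ are pairwise distinct. Thus $P$ is perfect.

Let $N\subseteq(2^\omega)^d$ be a Borel null set coded in $M$. In $M$ choose open sets $U_m\supseteq N$ with $h_mm^d\mu(U_m)\leq2^{-m}$. By (9.1), the numbers $\varphi(W_m(U_m))$ are summable. So $(r,x)$ lies in only finitely many of the sets $W_m(U_m)$.

Suppose that $z_1,\dots,z_d\in P$ are distinct and $(z_1,\dots,z_d)\in N$. Take $m\geq\max(m_0,d)$ such that the $z_i\re m$ are distinct and $(r,x)\notin W_m(U_m)$. As $U_m$ is open, there are $n_i$ with $w_{n_i}\re m=z_i\re m$ and $(w_{n_1},\dots,w_{n_d})\in U_m$. By (9.2) this tuple is $m$-separated, a contradiction. \eop

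\section*{\S2\quad Iterating Maharam algebras}

\head{2.1} {\it A game.} In 2.1--2.6, $Y$ and $\varphi$ are arbitrary as in Theorem 3. For $j\geq1$ let
\[R_j=2^{j+1},\qquad N_j=\prod_{k=1}^j(2R_k+3)^{2^k}.\]
By recursion on the size of a finite linear order $J$, we define a game on $J$ and a number $\|A\|_J\in[0,1]$ for every $A\subseteq Y^J$.

The rounds of the game are the elements of $J$, in increasing order. In round $t$, player I makes finitely many {\it demands}, and then player II chooses $x(t)\in Y$. There are two kinds of demands.
\begin{itemize}
\item A {\it simple demand} is a clopen set $C\subseteq Y$. Its {\it price} is $\varphi(C)$. It is {\it met} if $x(t)\notin C$.
\item A {\it long demand of type $(j,e)$}, where $j\geq1$ and $0\leq e\leq j$, consists of $N_j^{e+1}$ adjacent nonempty intervals $J_0<J_1<\cdots$ of $J$, with $\min J_0=t$. These are its {\it chances}. For each $l$ and each $y\in Y^{J_0\cup\dots\cup J_{l-1}}$ it specifies a {\it target} $H_l(y)\subseteq Y^{J_l}$ with $\|H_l(y)\|_{J_l}>2^{-j}$. Its price is $2^{-e}$. It is met if $x\re J_l\in H_l(x\re(J_0\cup\dots\cup J_{l-1}))$ for some $l$.
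\end{itemize}
A strategy for I {\it catches $A$ at cost $c$} if, in every play following it, the total price is at most $c$, and some demand is not met whenever $x\in A$. Let $\|A\|_J$ be the minimum of $1$ and the infimum of all such $c$. The recursion is legitimate because chances are shorter than $J$.

We note three facts.
\begin{itemize}
\item[(i)] $\|\cdot\|_J$ is a submeasure, since I can run two strategies side by side.
\item[(ii)] If $J$ is an initial segment of $J'$ and $A\subseteq Y^J$, then $\|A\|_{J'}\leq\|A\|_J$.
\item[(iii)] If $\|H\|_J>\delta$, then II has a strategy which meets all demands and produces $x\in H$, provided I spends at most $\delta$. This holds because games of finite length are determined.
\end{itemize}
We shall also interrupt strategies. Suppose II follows a strategy that meets all demands within some budget, but only in the rounds before $t$, and the budget has been respected in those rounds. Then every demand concerning only those rounds has been met, because I could have finished the play without further demands.

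\head{2.2} {\sc Main Claim.} {\it $\|Y^J\|_J=1$ for every finite $J$.}

\pf Fix $c<1$ and $n$. We show that on intervals of integers of length $\leq n$, player II can meet all demands if I spends at most $c$.

Enumerate the pairs $(j,i)$ with $j\geq1$ and $i<2^j$ lexicographically. Their positions $u=0,1,\dots$ in this enumeration are called {\it slots}. Let $j(u)$ be the first coordinate of the $u$-th pair, and let $Q_u=2R_{j(u)}+3$. Then $Q_0\cdots Q_{u-1}\leq N_{j(u)}$.

Let $\Gamma_s$ be the following variant of the game. Simple demands are as before. Each long demand carries a slot $u\geq s$ and a number $e$ with $1\leq e\leq j(u)$. It has
\[N_{j(u)}^{\,e}\cdot Q_sQ_{s+1}\cdots Q_{u-1}\]
chances, its targets have size $>2^{-j(u)}$, and its price is $2^{-e}$. No slot may be used twice, and the total price must be at most $c$. Player II wins if all demands are met.

It suffices to show that II wins $\Gamma_0$. Indeed, if I spends at most $c$ in the original game, then every long demand has $e\geq1$, and for each $j$ there are fewer than $2^j$ long demands of the types $(j,e)$. So II can give them distinct slots $u$ with $j(u)=j$ as they appear, and ignore their surplus chances.

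We prove by downward induction on $s$ that II wins $\Gamma_s$ on every interval of length $\leq n$. If $N_{j(s)}>n$, no long demand fits. The simple demands of a round cannot cover $Y$, since $c<1\leq\varphi(Y)$. So II wins. The induction step is given in 2.3.

\head{2.3} {\it From $\Gamma_{s+1}$ to $\Gamma_s$.} Put $R=R_{j(s)}$ and $\delta=2^{-j(s)}$, so that $R\delta=2$ and $Q_s=2R+3$. A demand with a slot $u>s$ splits into $2R+3$ consecutive {\it blocks} with equally many chances. Meeting one block meets the demand. Player II will run auxiliary plays and {\it submit} blocks to them. A block is submitted in the round in which it begins, with the moves already made substituted into its targets. This can be done in two ways:
\begin{itemize}
\item a block is a legal demand of $\Gamma_{s+1}$, with the same slot and the same price;
\item its first $N_{j(u)}^{\,e}$ chances form a demand of type $(j(u),e-1)$ in the original game, with twice the price.
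\end{itemize}
Each simple demand is submitted to the auxiliary play in progress. Each demand will contribute at most one block to any one auxiliary play. So the budget $c$ is respected in all auxiliary plays of $\Gamma_{s+1}$.

At first II follows a winning strategy for $\Gamma_{s+1}$ on the whole interval, submitting the first block of each long demand. If slot $s$ is never used, this wins. Otherwise a demand with slot $s$ appears in some round $a_0$, and II interrupts the auxiliary play before that round. This demand has at least $R$ chances. Let the first $R$ of them be $[a_l,a_{l+1})$, $l<R$. These intervals, together with the final segment beginning at $a_R$, are the {\it cells}.

Consider a demand with a slot $>s$, made at any time. If its first block lies entirely before $a_0$, it has been met. Otherwise its remaining $2R+2$ blocks begin after $a_0$ and form $R+1$ consecutive pairs. At least one pair has none of $a_1,\dots,a_R$ in its interior, and so lies in a single cell. Player II {\it assigns} the first such pair to that cell. This assignment is known before the pair begins.

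In the final cell, II follows a winning strategy for $\Gamma_{s+1}$ and submits the first block of each assigned pair.

In a cell $[a_l,a_{l+1})$ with $l<R$, the demand with slot $s$ presents a target of size $>\delta$. Player II {\it attempts} to reach it by the strategy from 2.1(iii), submitting the first block of each assigned pair as a demand of the original game. If the submissions due in some round $t$ would raise the total price of this attempt above $\delta$, then II {\it abandons} the attempt before that round. On $[t,a_{l+1})$ player II then follows a fresh winning strategy for $\Gamma_{s+1}$, submitting the second block of every assigned pair whose second block begins at or after $t$.

All simple demands are met in this way. So are all demands with slots $>s$. This is clear in a cell where nothing is abandoned. Suppose an attempt is abandoned at $t$. Then each pair assigned to that cell either had its first block submitted and completed before $t$, or has its second block submitted to the fresh play.

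Finally, each demand is due to be submitted to at most one attempt, at no more than twice its price. If all $R$ attempts were abandoned, we would have $2=R\delta<2c$, which is false. So some attempt reaches its target, and the demand with slot $s$ is met too. This proves 2.2. \eop

\head{2.4} {\it Towards the proof of Theorem 3.} Let $\mathcal U$ be an ultrafilter on the finite subsets of $\theta$ which contains $\{F:\alpha\in F\}$ for every $\alpha<\theta$. A clopen subset of a power of $Y$ depends on a finite set of coordinates, called a {\it support}. For $\alpha\leq\theta$ and clopen $A\subseteq Y^{\theta\setminus\alpha}$ we may therefore define
\[\nu_\alpha(A)=\lim_{F\to\,\mathcal U}\|A\|_{F\setminus\alpha},\qquad \nu=\nu_0 .\]
These are submeasures, and $\nu(Y^\theta)=1$ by 2.2. If $A\subseteq Y^\alpha\times Y$ is clopen, player I catches $A$ by making the simple demand $A_y$ in round $\alpha$, where $y$ is the play so far. Hence
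\begin{equation}
\nu(A)\leq\sup_{y\in Y^\alpha}\varphi(A_y).\tag{4.2}
\end{equation}
The next lemma completes the proof of Theorem 3.

\head{2.5} {\sc Lemma.} {\it For every $\gamma\leq\theta$, $\nu$ is exhaustive on the clopen subsets of $Y^\gamma$.}

\pf We use induction on $\gamma$, the case $\gamma=0$ being trivial. For $\alpha<\gamma$ the induction hypothesis gives:
\begin{itemize}
\item[$(\dagger)$] If $B_0\subseteq B_1\subseteq\cdots$ are clopen in $Y^\alpha$ and $\eta>0$, then there is $p$ with $\nu(B_q\setminus B_p)<\eta$ for all $q\geq p$.
\end{itemize}
Let $(E_i)$ be a disjoint sequence of clopen subsets of $Y^\gamma$, and let $\eta>0$.

\smallskip{\it Case 1: $\gamma=\alpha+1$.} The sets $O_i=\{y\in Y^\alpha:\varphi((E_i)_y)>\eta\}$ are clopen, and $\nu(E_i)\leq\nu(O_i)+\eta$ by (4.2). Since $\varphi$ is exhaustive, each $y$ lies in only finitely many $O_i$. By $(\dagger)$, for each $m$ there is a finite union $W_m$ of sets $O_i$ with $i\geq m$ such that $\nu(O_i\setminus W_m)<\eta2^{-m}$ for all $i\geq m$. Now $\bigcap_mW_m=\emptyset$, so by compactness $\bigcap_{m\leq m^*}W_m=\emptyset$ for some $m^*$. For $i\geq m^*$ we get $\nu(O_i)\leq2\eta$, and so $\nu(E_i)\leq3\eta$.

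\smallskip{\it Case 2: $\gamma$ is a limit.} Fix $j\geq1$. Put $\delta=2^{-j}$, $L=N_j^{j+1}$ and $D_p=\bigcup_{i\leq p}E_i$. We choose $0=\alpha_0<\dots<\alpha_L<\gamma$ and numbers $p_l$ $(l<L)$. Given $\alpha_l$, let
\[O^l_p=\{y\in Y^{\alpha_l}:\ \nu_{\alpha_l}((D_p)_y)>\delta\}.\]
These sets are clopen and increase with $p$. By $(\dagger)$ choose $p_l$ so that $\nu(O^l_q\setminus O^l_{p_l})<\eta/L$ for all $q\geq p_l$. Then choose $\alpha_{l+1}$ with $\alpha_l<\alpha_{l+1}<\gamma$ above a support of $D_{p_l}$.

Fix $i>\max_lp_l$, and put $B=\bigcup_{l<L}(O^l_i\setminus O^l_{p_l})$. Then $\nu(B)<\eta$. A clopen set has only finitely many different sections at each $\alpha_l$. So $\mathcal U$-almost every $F$ contains all the $\alpha_l$, contains supports of all the sets just mentioned, and satisfies for all $l<L$ and $y\in Y^{\alpha_l}$:
\begin{align}
y\in O^l_{p_l}&\ \Longrightarrow\ \|(D_{p_l})_y\|_{F\setminus\alpha_l}>\delta,\tag{5.1}\\
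y\notin O^l_i&\ \Longrightarrow\ \|(E_i)_y\|_{F\setminus\alpha_l}<2\delta.\tag{5.2}
\end{align}

For such an $F$ we describe a strategy for I on $F$. In the first round, I makes a long demand of type $(j,j)$ with the chances $J_l=F\cap[\alpha_l,\alpha_{l+1})$. Its target at $y$ is $(D_{p_l})_y$ if $y\in O^l_{p_l}$, and $Y^{J_l}$ otherwise. These targets have size $>\delta$, by (5.1), 2.1(ii) and 2.2. In addition, at the first $\alpha_l$ $(l<L)$ for which the play so far, $y$, is not in $O^l_i$, player I starts a strategy which catches $(E_i)_y$ at cost $2\delta$. It exists by (5.2). The total cost is at most $3\delta$.

This strategy catches $E_i\setminus B$. Indeed, let $x\in E_i\setminus B$. If $x\re\alpha_l\notin O^l_i$ for some $l<L$, the additional strategy catches $x$. Otherwise $x\re\alpha_l\in O^l_{p_l}$ for all $l<L$. Since $E_i\cap D_{p_l}=\emptyset$, the play then misses every target of the long demand.

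Thus $\nu(E_i)\leq3\cdot2^{-j}+\eta$ for all large $i$. As $j$ and $\eta$ were arbitrary, $\nu(E_i)\to0$. \eop

\head{2.6} Let $\BB_\alpha$ be the metric closure in $\BB(\nu)$ of the clopen subsets of $Y^\alpha$. By continuity and the ccc, it is a complete subalgebra. Let $G$ be $\BB(\nu)$-generic, let $G_\alpha=G\cap\BB_\alpha$, and let $\langle x_\alpha:\alpha<\theta\rangle$ be the generic point.

\medskip{\sc Lemma.} {\it $x_\alpha$ is $\varphi$-random over $V[G_\alpha]$.}

\pf Let $\dot C$ be a $\BB_\alpha$-name for a clopen subset of $Y$ with $\varphi(\dot C)\leq\eps$. There are a countable partition of unity $(b_m)$ in $\BB_\alpha$ and clopen sets $C_m$ with $\varphi(C_m)\leq\eps$ such that $b_m$ forces $\dot C=C_m$. Given $\eta>0$, choose $m^*$ with $\nu(\bigvee_{m\geq m^*}b_m)<\eta$. Then choose disjoint clopen sets $B_m\subseteq Y^\alpha$ with $\sum_{m<m^*}\nu(b_m\mathbin\triangle B_m)<\eta$. By (4.2), $\nu(\bigcup_{m<m^*}B_m\times C_m)\leq\eps$. So the Boolean value of $\dot x_\alpha\in\dot C$ has submeasure at most $\eps+2\eta$, and hence at most $\eps$.

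An open set is an increasing union of clopen sets. By continuity, the same bound holds for $\BB_\alpha$-names of open sets $\dot W$ with $\varphi(\dot W)\leq\eps$. So if $\varphi(\dot W_m)\leq2^{-m}$ is forced for all $m$, then $\dot x_\alpha\in\bigcap_m\dot W_m$ has Boolean value $0$. \eop

\head{2.7} {\it Proof of Theorem 2.} We use the following result of Brendle, Judah and Shelah [BrJS, Theorem 3.1].
\begin{itemize}
\item[$(**)$] {\it If $M\subseteq M'$ are models of $ZFC$ and $M'$ contains a perfect set of random reals over $M$, then either $M'$ contains a dominating real over $M$, or $2^\omega\cap M$ is null in $M'$.}
\end{itemize}
Apply Theorem 3 with $\theta=\kappa$ to twice the submeasure from 1.8, and force with $\BB(\nu)$. This forcing is ccc and $\omega^\omega$-bounding. So it preserves cardinals and cofinalities, and it does not change $\bb$ or $\dd$.

Every element of $\BB(\nu)$ is a limit of a sequence of clopen sets. Since $\kappa$ is regular and uncountable, any set of fewer than $\kappa$ reals of $V[G]$ is contained in some $V[G_\alpha]$ with $\alpha<\kappa$. By 2.6 and 1.9, for each $\alpha<\kappa$ there is a perfect set $P_\alpha\in V[G]$ of mutually random reals over $V[G_\alpha]$. Thus any family of fewer than $\kappa$ null sets is missed by a single $P_\alpha$. This gives $\wcov\geq\kappa$ and $\wunif\leq\kappa$.

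The model $V[G]$ has no dominating real over $V$, and hence none over $V[G_\alpha]$. By $(**)$, each set $2^\omega\cap V[G_\alpha]$ is null in $V[G]$. These $\kappa$ sets cover $2^\omega$, and every set of fewer than $\kappa$ reals lies in one of them. Therefore
\[\kappa\leq\wcov\leq\cov\leq\kappa\qquad\text{and}\qquad\kappa\leq\unif\leq\wunif\leq\kappa .\]

For the first consistency statement, start with a model of $CH$. For the second, start with a model of $MA+2^\omega=\kappa$ and use the algebra with $\theta=\omega_1$. \eop

\section*{\S3\quad Final remarks}

\head{3.1} A measure algebra adds no dominating real and does not make the ground model reals null. By $(**)$ it therefore adds no perfect set of random reals. So the algebra of Theorem 1 is not a measure algebra, and Theorem 1 implies the negative solution of Maharam's problem in [Ta]. Some construction of this kind was unavoidable for a ccc example in $ZFC$: under the P-ideal dichotomy, every ccc $\omega^\omega$-bounding complete Boolean algebra is a Maharam algebra [BJP].

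\head{3.2} The proof in 2.7 gives more than $\wcov\geq\kappa$. For any family of fewer than $\kappa$ null subsets of the finite powers of $2^\omega$, some $P_\alpha$ has no tuple of distinct points in any member of the family. Thus Mycielski's theorem for fewer than $\kappa$ null sets is consistent with $\dd=\omega_1$.

\head{3.3} We have not decided whether the existence of a perfect set of random reals over $M$ implies the existence of a perfect set of mutually random reals over $M$ [Br, Question 2.8]. Theorem 1 shows that dominating and unbounded reals do not separate the two notions. Also, our iteration is linear and makes $\wcov$ and $\wunif$ equal. This leaves the following problem.

\medskip{\sc Question.} {\it Is $\dd<\wcov<\wunif$ consistent?}

\section*{References}
\begin{itemize}
\setlength{\itemsep}{1pt}
\item[{[BaJe]}] {\sc B. Balcar and T. Jech}, {\it Weak distributivity, a problem of von Neumann and the mystery of measurability}, Bulletin of Symbolic Logic, vol.~12 (2006), pp.~241--266.
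\item[{[BJP]}] {\sc B. Balcar, T. Jech and T. Paz\'ak}, {\it Complete ccc Boolean algebras, the order sequential topology, and a problem of von Neumann}, Bulletin of the London Mathematical Society, vol.~37 (2005), pp.~885--898.
\item[{[BJ]}] {\sc T. Bartoszy\'nski and H. Judah}, {\it Jumping with random reals}, Annals of Pure and Applied Logic, vol.~48 (1990), pp.~197--213.
\item[{[Br]}] {\sc J. Brendle}, {\it Mutual generics and perfect free subsets}, Acta Mathematica Hungarica, vol.~82 (1999), pp.~143--161. Numbering as in arXiv:math/9407205.
\item[{[BrJ]}] {\sc J. Brendle and H. Judah}, {\it Perfect sets of random reals}, Israel Journal of Mathematics, vol.~83 (1993), pp.~153--176; arXiv:math/9209205.
\item[{[BrJS]}] {\sc J. Brendle, H. Judah and S. Shelah}, {\it Combinatorial properties of Hechler forcing}, Annals of Pure and Applied Logic, vol.~58 (1992), pp.~185--199; arXiv:math/9211202.
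\item[{[Fa]}] {\sc I. Farah}, {\it Examples of $\eps$-exhaustive pathological submeasures}, Fundamenta Mathematicae, vol.~181 (2004), pp.~257--272.
\item[{[FV]}] {\sc I. Farah and B. Veli\v ckovi\'c}, {\it Maharam algebras and Cohen reals}, Proceedings of the American Mathematical Society, vol.~135 (2007), pp.~2283--2290.
\item[{[Fr]}] {\sc D. H. Fremlin}, {\it Measure theory}, vol.~3, Torres Fremlin, Colchester.
\item[{[My]}] {\sc J. Mycielski}, {\it Algebraic independence and measure}, Fundamenta Mathematicae, vol.~61 (1967), pp.~165--169.
\item[{[Ro]}] {\sc J. W. Roberts}, {\it Maharam's problem}, Proceedings of the Orlicz Memorial Conference, University of Mississippi, 1991.
\item[{[Ta]}] {\sc M. Talagrand}, {\it Maharam's problem}, Annals of Mathematics, vol.~168 (2008), pp.~981--1009; arXiv:math/0601689.
\end{itemize}

\end{document}
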